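\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\nor{|\mspace{-3mu}|\mspace{-3mu}|}
\def\eps{\varepsilon}
\def\p{\partial}
\def\1{\mathbf{1}}
\def\mR{\mathbb{R}}
\def\mI{\mathbb{I}}
\def\mX{\mathbb{X}}
\def\tL{\widetilde{\mathbb{L}}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\div{\mathrm{div}\,}
\allowdisplaybreaks

\begin{document}

\title[Optimal exponents in the maximum principle]
{Optimal exponents in the maximum principle for non-uniformly parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient integrability conditions on the coefficients of a degenerate parabolic equation with supercritical drift under which bounded solutions on $\mR^d$ are controlled by every subcritical uniformly local norm of the source. For the sources considered by X.~Zhang, the optimal range is larger than his, and it contains borderline cases in which local boundedness fails. For sources in $L^q_t\widetilde L^p_x$ the range is larger still: for the heat equation with a steady divergence free drift in $\widetilde L^p$, the exact condition is $p>d/3$. The estimates come from a De Giorgi iteration on expanding cubes, and the main counterexamples from branching networks.
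\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $T>0$. This paper concerns the equation
\begin{align}\label{PDE}
\p_tu=\div(a\nabla u)+b\cdot\nabla u+f\quad\text{in }(0,T)\times\mR^d,
\end{align}
where $a,b,f$ are Borel measurable and the matrix $a$ need not be symmetric. Its ellipticity is measured by the functions
$$
\lambda(x):=\inf_{t,\,|\xi|=1}\xi\cdot a(t,x)\xi,\qquad
\mu(x):=\sup_{t,\,|\xi|=1}\frac{|a(t,x)\xi|^2}{\xi\cdot a(t,x)\xi},
$$
which we assume to be measurable and nonnegative.

The theory of De Giorgi \cite{DG} and Nash \cite{Na} covers bounded $\lambda^{-1}$ and $\mu$. For elliptic equations with $\lambda^{-1}\in L^{p_0}$ and $\mu\in L^{p_1}$, local boundedness is due to Trudinger \cite{Tr} if $\frac1{p_0}+\frac1{p_1}<\frac2d$, and to Bella and Sch\"affner \cite{BS1} if $\frac1{p_0}+\frac1{p_1}<\frac2{d-1}$; a discrete parabolic version is in \cite{BS2}. Supercritical divergence free drifts were treated in \cite{NU,ZZ}. Zhang \cite{Zh} combined the two effects in a global estimate in uniformly local spaces, which yields Krylov estimates for singular SDEs. We determine the exact range of validity of that estimate.

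\begin{definition}
A continuous function $u$ on $[0,T]\times\mR^d$ with locally bounded spatial gradient is a \emph{Lipschitz weak solution} (\emph{subsolution}) if \eqref{PDE} holds (with $\leq$ in place of $=$) in the sense of distributions.
\end{definition}

Let $B^z_r$ be the ball of radius $r$ centered at $z$. The space $\widetilde L^p$ has the norm $\nor g\nor_p:=\sup_z\|g\|_{L^p(B_1^z)}$, and
\begin{gather*}
\|f\|_{\tL^{q,p}_{t,x}}:=\sup_z\|f\|_{L^q(0,T;L^p(B^z_1))},\qquad
\|f\|_{\tL^{p,q}_{x,t}}:=\sup_z\|f\|_{L^p(B^z_1;L^q(0,T))},\\
\|f\|_{L^q_t\widetilde L^p_x}:=\big\|\,\nor f(t)\nor_p\big\|_{L^q(0,T)}.
\end{gather*}
We write $\mX^{q,p}$ for either $\tL^{q,p}_{t,x}$ or $L^q_t\widetilde L^p_x$. The second space is contained in the first, and they agree for $q=\infty$. Throughout, $p_0\in(\frac d2,\infty]$, $p_1\in[1,\infty]$, $1\leq p_3\leq q_3\leq\infty$, and
$$
\gamma:=2-\tfrac{d-1}{p_0},\qquad
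\mI:=\Big\{(p,q)\in[1,\infty]^2:\tfrac1p<\big(1-\tfrac1q\big)\big(\tfrac2d-\tfrac1{p_0}\big)\Big\}.
$$
We fix $(p_2,q_2)\in\mI$ and, for $\kappa>0$, consider the following assumptions.
\begin{itemize}
\item[\bf(H$^a$)] $\nor\lambda^{-1}\nor_{p_0}+\nor\mu\nor_{p_1}\leq\kappa$.
\item[\bf(H$^b$)] $b=b_1+b_2$, $\div b_2\geq0$, and
$\|\lambda^{-1}|b_1|^2\|_{\mX^{q_2,p_2}}+\|b_2\|_{\tL^{p_3,q_3}_{x,t}}\leq\kappa$.
\end{itemize}
We say that \emph{the maximum principle holds for $(p_4,q_4)$} if for all $T,\kappa$ there is a constant $C$, depending only on $T,\kappa,d$ and the exponents, such that under these assumptions every bounded Lipschitz weak solution with $u(0)=0$ satisfies
\begin{align}\label{MP}
\|u\|_{L^\infty([0,T]\times\mR^d)}+\|\nabla u\|_{\tL^{\varkappa,2}_{x,t}}\leq C\|f\|_{\mX^{q_4,p_4}},
\qquad\tfrac2\varkappa:=1+\tfrac1{p_0}.
\end{align}
For $\mX^{q,p}=\tL^{q,p}_{t,x}$, Zhang \cite[Theorem 1.3]{Zh} proved \eqref{MP} for all $(p_4,q_4)\in\mI$ under conditions that can be rearranged as
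\begin{align}\label{Z}
\tfrac1{p_0}+\tfrac1{p_1}<\tfrac2{d-1},\qquad
\tfrac{d-1}{p_3}+\tfrac{\vartheta}{q_3}<\gamma\big(1-\tfrac1{q_3}\big),\qquad\vartheta:=\big(1-\tfrac d{2p_0}\big)^{-1}.
\end{align}
His assumption on $b_1$ implies ours by H\"older's inequality. Our first result is the optimal form of his theorem.

\begin{theorem}\label{ThA}
Let $\mX^{q,p}=\tL^{q,p}_{t,x}$. The maximum principle holds for all $(p_4,q_4)\in\mI$ if and only if
\begin{align}\label{A}
\tfrac1{p_0}+\tfrac1{p_1}\leq\tfrac2{d-1},\quad
\tfrac{d-1}{p_3}+\tfrac1{q_3}\leq\gamma\big(1-\tfrac1{q_3}\big),\quad
\text{and }\ p_1,p_3>1\text{ when }d=3.
\end{align}
\end{theorem}

Thus the factor $\vartheta$ disappears, which adds an open set of drift exponents whenever $p_0<\infty$, and equality is allowed. A slightly stronger norm on the source gives quite different thresholds. The change of norm has no effect on time independent sources.

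\begin{theorem}\label{ThB}
Let $\mX^{q,p}=L^q_t\widetilde L^p_x$. The maximum principle holds for all $(p_4,q_4)\in\mI$ if and only if the following three conditions are satisfied:
\begin{align}
&\tfrac d{p_1}+\tfrac{d-2}{p_0}<4-\tfrac2{d-1}\quad\text{or}\quad d=2,\label{B1}\\
&\tfrac d{p_3}+\tfrac{d-1}{p_0}<3,\label{B2}\\
&\tfrac{d-1}{p_3}+\tfrac1{q_3}<\big(\gamma+\tfrac d{d-1}\big)\big(1-\tfrac1{q_3}\big).\label{B3}
\end{align}
\end{theorem}

In \cite[Remark 1.6]{Zh} it is asked whether $p>\frac{d-1}2$ is sharp for the global estimate when $a=I$ and $b=b(x)\in\widetilde L^p$ is divergence free. The answer is as follows.

\begin{corollary}\label{Cor}
Let $d\geq3$ and $p\in[1,\infty]$. Consider $\p_tu=\Delta u+b\cdot\nabla u+f$ with time independent divergence free drifts $b$ satisfying $\nor b\nor_p\leq\kappa$.
\begin{enumerate}
\item[(i)] Estimate \eqref{MP} holds in all the spaces $\tL^{q_4,p_4}_{t,x}$ with $\frac d{p_4}+\frac2{q_4}<2$ if and only if $p\geq\frac{d-1}2$ and $p>1$.
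\item[(ii)] It holds for time independent $f\in\widetilde L^{p_4}$, for all $p_4>\frac d2$, if and only if $p>\frac d3$.
\end{enumerate}
\end{corollary}

\begin{remark}
Albritton and Dong \cite{AD} answered the same question for \emph{local} boundedness, from which the global estimate is deduced in \cite{Zh}. For $a=I$ they showed that the local estimate fails if $\frac{d-1}{p_3}+\frac3{q_3}>2$, if $p_3=q_3=\frac{d+2}2$, and for steady drifts in $L^{(d-1)/2}$, $d\geq3$. Counterexamples to local boundedness for borderline ellipticity can be found in \cite{BS3} and in the recent work \cite{AAKT}. Theorems \ref{ThA} and \ref{ThB} therefore include cases in which no local maximum estimate is available.
\end{remark}

\begin{remark}
Some a priori restriction on $u$ is needed, by Tychonoff's example. We assume boundedness, but only qualitatively. The proof in \cite{Zh} uses finiteness of a uniformly local energy norm, which under \eqref{Z} implies boundedness by the local estimate proved there.

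Both theorems concern the whole family $\mI$. For a single pair $(p_4,q_4)$, Theorem \ref{ThC} gives a sufficient condition, which we do not claim to be necessary. The matrices that show the necessity of the first inequality in \eqref{A} are not symmetric; in all other counterexamples $a$ is scalar.
\end{remark}

Our proof lets the cubes in De Giorgi's iteration expand instead of shrink. The flux out of a unit cube is bounded by a power $\theta<1$ of the local energy, which is useless for a local iteration. On a cube of side $R$, summing over unit cubes costs $R^{d(1-\theta)}$, while the cutoff gains $R^{-1}$. Hence $\theta>1-\frac1d$ is enough. The flux bound uses the choice of good slices, as in \cite{Ko,BS1,Zh,AD}, together with an estimate in the normal direction.

Section 2 contains the embedding inequalities, Section 3 the iteration, and Section 4 the counterexamples. We write $n:=d-1$ and $K^z_r:=z+(-r,r)^d$, and $p'$ is the conjugate exponent of $p$. The letters $C,c$ denote positive constants that may change from line to line, and $A\lesssim B$ means $A\leq CB$.

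\section{Preliminaries}

Define
\begin{gather*}
\sigma:=\tfrac2d-\tfrac1{p_0}\in(0,1],\qquad\tau:=1+\tfrac1{p_0}-\tfrac2n<1,\\
\delta(p,q):=\tfrac\sigma{q'}-\tfrac1p,\qquad\beta(p,q):=\tfrac nd\big(\tfrac1{p'}-\tfrac\tau{q'}\big).
\end{gather*}
Then $\mI=\{\delta>0\}$. Moreover $\tau<0$ exactly when $d=2$, and $\tau=0$ exactly when $d=3$ and $p_0=\infty$. For $p\leq q$ let $\bar\beta:=(\beta\wedge\frac1q)^+\in[0,1)$ and
$$
\theta(p,q):=\begin{cases}
1/(q'(1-\bar\beta)),&\beta>0,\\
1/(\tau p'),&\beta\leq0,\ p>1,\\
0,&\beta\leq0,\ p=1.
\end{cases}
$$
In the second case $\tau>0$. In all cases $\theta(p,q)\in[0,1]$. The decisive exponent is
$$
\theta_*:=\tfrac12\big(1+\theta(p_1,\infty)\big)\wedge\theta(p_3,q_3).
$$

\begin{lemma}\label{Le21}
Condition \eqref{A} implies $\theta_*=1$. Conditions \eqref{B1}--\eqref{B3} imply $\theta_*>1-\frac1d$.
\end{lemma}
\begin{proof}
We have $d(\beta-\frac1q)=\frac\gamma{q'}-\frac np-\frac1q$. So \eqref{A} gives $\beta\geq\frac1q$ for both pairs $(p_1,\infty)$ and $(p_3,q_3)$. If $\beta>0$, then $\theta=1$. If $\beta=0$, then $q=\infty$ and $\frac1{p'}=\tau$, so $\theta=1$ unless $p=1$ and $d=3$, which is excluded.

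For the second claim, rewrite \eqref{B1} (when $d\geq3$), \eqref{B2} and \eqref{B3} as
\begin{align}\label{BB}
\tfrac1{p_1'}>\tau\big(1-\tfrac2d\big),\qquad
\tfrac1{p_3'}>\tau\big(1-\tfrac1d\big),\qquad
\tfrac1{q_3'}>\big(1-\tfrac1d\big)\big(1-\beta(p_3,q_3)\big).
\end{align}
If $\beta(p_1,\infty)>0$, then $\theta(p_1,\infty)=1$. Otherwise $\tau\geq0$, and the first inequality gives $p_1>1$ and $\theta(p_1,\infty)>1-\frac2d$. Next, $q_3>1$ by \eqref{B3}. The bound $\theta(p_3,q_3)>1-\frac1d$ follows in the same way from the second inequality if $\beta(p_3,q_3)\leq0$, and from the third otherwise.
\end{proof}

In the next two lemmas we assume {\bf(H$^a$)} and {\bf(H$^b$)}, and constants may depend on $r$ but not on $z$. We shall use, on cubes and on their slices, H\"older's inequality in the form
\begin{align}\label{Ho}
\|\nabla v\|_\varkappa^2\leq\|\lambda^{-1}\|_{p_0}\int\lambda|\nabla v|^2.
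\end{align}

\begin{lemma}\label{Le22}
Let $(p,q)\in\mI$, $0\leq\delta<\delta(p,q)$ and $K=K^z_r$. For Lipschitz $v:K\to[0,1]$,
$$
\int_{\{v=1\}}|g|\lesssim\|g\|_{L^p(K)}\Big(\int_K(v^2+\lambda|\nabla v|^2)\Big)^{1/q'}|\{v=1\}|^{1/q+\delta}.
$$
\end{lemma}
\begin{proof}
Write $\delta=\frac s{q'}-\frac1p$ with $0\leq s<\sigma$. By Sobolev's inequality and \eqref{Ho},
$|\{v=1\}|^{1-s}\leq\|v\|^2_{2/(1-s)}\lesssim\int_K(v^2+\lambda|\nabla v|^2)$.
Now use H\"older's inequality and $\frac1{p'}=\frac{1-s}{q'}+\frac1q+\delta$.
\end{proof}

\begin{lemma}\label{Le23}
Let $r\geq1$ and $K=K^z_{r+2}$. Let $v:[0,T]\times K\to[0,1]$ be continuous with bounded spatial gradient, and put
$$
J:=\int_0^T\!\!\int_K(v^2+\lambda|\nabla v|^2),\qquad V:=\sup_t\int_Kv(t).
$$
There is a Lipschitz function $\eta(x)$ with $\1_{K^z_r}\leq\eta\leq\1_{K^z_{r+1}}$ and $|\nabla\eta|\leq2d$ such that, for both $(g,p,q)=(\mu,p_1,\infty)$ and $(g,p,q)=(|b_2|,p_3,q_3)$,
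\begin{align}\label{Sl}
\iint_{\{v=1\}}g|\nabla\eta|\lesssim J^{\theta(p,q)(1-\bar\beta(p,q))}\,V^{\bar\beta(p,q)}.
\end{align}
\end{lemma}
\begin{proof}
We may assume $z=0$ and $V>0$. We also leave out the case $\theta(p,q)=0$, in which \eqref{Sl} is trivial. Then $q>1$ and $\alpha:=q'/p'\in[0,1]$. Let $w:=(V/|K|)^{1/d}\leq1$.

(i) \emph{Good slices.} Write $x=(s,y)$ with $y\in K':=(-r-2,r+2)^n$, and set
$$
e(t,s):=\int_{K'}(v^2+\lambda|\nabla v|^2)\,dy,\qquad\Lambda(s):=\|\lambda^{-1}(s,\cdot)\|_{L^{p_0}(K')}.
$$
Let $\bar e(t,s)$ and $\bar\Lambda(s)$ be their averages over $[s,s+w]$. By Fubini's theorem and Chebyshev's inequality, all $s\in[-r-1,r+1]$ outside a set of measure $\frac12$ satisfy, for both choices of $g$,
$$
\Lambda(s)+\bar\Lambda(s)+\|g(\cdot,s,\cdot)\|_{L^p_yL^q_t}\lesssim1,\qquad\int_0^T(e+\bar e)(t,s)\,dt\lesssim J.
$$
Call such $s$ good. Fix a good $s$ and let $A(t):=|\{y:v(t,s,y)=1\}|$. Since $p\leq q$, the inequalities of H\"older and Minkowski give, with the convention $0^0=0$,
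\begin{align}\label{Sl1}
\int_0^T\!\!\int_{K'}(\1_{\{v=1\}}g)(t,s,y)\,dy\,dt\lesssim\Big(\int_0^TA^\alpha\,dt\Big)^{1/q'}.
\end{align}

(ii) \emph{The case $\beta\leq0$, that is, $0<\alpha\leq\tau$.} Since $\frac1\varkappa-\frac1n=\frac\tau2$, Sobolev's inequality on $K'$ gives $A^\tau\lesssim e$. By Jensen's inequality, \eqref{Sl1} is $\lesssim J^{1/(\tau p')}$.

(iii) \emph{The case $\beta>0$, that is, $\alpha>\tau$.} We claim that
\begin{align}\label{Sl2}
A^\alpha\lesssim w^{n(\alpha-\tau)}(e+\bar e).
\end{align}
Let $S:=\{y:v(t,s,y)>\frac12\}$, and note that $V/w=|K|w^n$. Suppose first that $|S|\leq4V/w$. The function $\tilde v:=(2v(t,s,\cdot)-1)^+$ vanishes outside $S$, so
$$
A^{\alpha/2}\leq\|\tilde v\|_{2/\alpha}\lesssim|S|^{(\alpha-\tau)/2}\|\tilde v\|_{W^{1,\varkappa}(K')}\lesssim|S|^{(\alpha-\tau)/2}e^{1/2}.
$$
For $n\geq2$ the middle step uses $W^{1,m}\subset L^{2/\alpha}$, where $\frac1m=\frac\alpha2+\frac1n$, and H\"older's inequality on $S$. For $n=1$ it uses $W^{1,1}\subset L^\infty$ and H\"older's inequality on $S$. This gives \eqref{Sl2}.

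Suppose now that $|S|>4V/w$. For $y\in S$,
$$
\tfrac12\leq\frac1w\int_s^{s+w}v\,dx_1+\int_s^{s+w}|\nabla v|\,dx_1.
$$
Integrating over $S$, we obtain
$$
\tfrac14|S|\leq\int_{[s,s+w]\times S}|\nabla v|\leq\big(w\bar\Lambda|S|^{1-1/p_0}\big)^{1/2}(w\bar e)^{1/2}.
$$
Hence $|S|^{1+1/p_0}\lesssim w^2\bar e$. Since $\alpha\leq1$ and $|S|\gtrsim w^n$,
$$
A^\alpha\leq|S|^\alpha\lesssim w^{n(\alpha-1-1/p_0)+2}\bar e=w^{n(\alpha-\tau)}\bar e.
$$
This proves \eqref{Sl2}. So \eqref{Sl1} is $\lesssim J^{1/q'}V^\beta\lesssim J^{1/q'}V^{\bar\beta}$.

(iv) Choose $\eta_1$ with $\1_{(-r,r)}\leq\eta_1\leq\1_{(-r-1,r+1)}$, $|\eta_1'|\leq2$, and $\eta_1'=0$ a.e.\ off the good set. Do the same in each coordinate direction, and take $\eta(x)=\prod_i\eta_i(x_i)$.
\end{proof}

\section{Maximum principle}

Call a space \emph{admissible} if it is either $L^q_t\widetilde L^p_x$ with $(p,q)\in\mI$, or $\tL^{q,p}_{t,x}$ with $(p,q)\in\mI$ and
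\begin{align}\label{Ad}
\theta_*\big(\tfrac1q+\delta(p,q)\big)>\tfrac1q.
\end{align}
If $\theta_*=1$, then \eqref{Ad} is automatic. By Lemma \ref{Le21}, the sufficiency in Theorems \ref{ThA} and \ref{ThB} follows from the next result.

\begin{theorem}\label{ThC}
If $\theta_*>1-\frac1d$ and $\mX^{q_2,p_2}$, $\mX^{q_4,p_4}$ are admissible, then the maximum principle holds for $(p_4,q_4)$.
\end{theorem}

In Subsections 3.1 and 3.2 we work under the hypotheses of this theorem. There $u$ denotes a Lipschitz weak subsolution with
\begin{align}\label{Sub}
\p_tu\leq\div(a\nabla u)+b_2\cdot\nabla u+f_2+f_4,\qquad u(0)\leq0,\qquad u\leq1,
\end{align}
where $f_i\geq0$ and $\|f_i\|_{\mX^{q_i,p_i}}\leq\eps_0\leq1$. We write $f=f_2+f_4$. Constants do not depend on $\eps_0$.

\subsection{Energy and flux estimates}
Let $\cE:=\nabla u\cdot a\nabla u$, so that $|a\nabla u|\leq\sqrt{\mu\cE}$. The coefficients are locally integrable and $\nabla u$ is locally bounded, so mollification justifies the chain rule in \eqref{Sub}. Let $\Psi\in C^2$ be nonnegative, nondecreasing and convex, and let $\eta(x)\geq0$ be Lipschitz with compact support. Using $\div b_2\geq0$, we get
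\begin{align}\label{En}
\begin{split}
&\int\eta\Psi(u(t))+\int_0^t\!\!\int\eta\Psi''(u)\cE\leq\int\eta\Psi(u(0))\\
&\qquad+\int_0^t\!\!\int\Big[\big(\Psi'(u)\sqrt{\mu\cE}+\Psi(u)|b_2|\big)|\nabla\eta|+\Psi'(u)f\eta\Big].
\end{split}
\end{align}
Take $\Psi=\exp$ and let $\eta$ be the square of a standard cutoff. Young's inequality gives
\begin{align}\label{Ap}
\sup_z\int_0^T\!\!\int_{K^z_r}e^u\cE\leq C_r.
\end{align}
For $k\geq0$ define
\begin{gather*}
J^z_r(k):=\int_0^T\!\!\int_{K^z_r}\1_{\{u>k\}}(1+\cE),\qquad
V^z_r(k):=\sup_t|\{u(t)>k\}\cap K^z_r|,\\
\cF(k,\eta):=\iint_{\{u>k\}}\big(\sqrt{\mu\cE}+|b_2|\big)|\nabla\eta|.
\end{gather*}
By \eqref{Ap}, $J^z_r+V^z_r\leq C_r$, so powers of these local quantities may be lowered freely.

Let $h\in(0,1]$. In \eqref{En} take $\Psi=0$ on $(-\infty,k]$, with $0\leq\Psi''\leq1$ and $\Psi''=1$ on $[k+\frac h2,\infty)$. If $\eta=1$ on $K^z_r$, this yields
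\begin{align}\label{En1}
(J^z_r+V^z_r)(k+h)\leq Ch^{-2}\Big(\cF(k,\eta)+\iint_{\{u>k\}}f\eta\Big),
\end{align}
with $C$ independent of $r$.

\begin{lemma}\label{Le32}
For $\theta\in[0,\theta_*)$ and $r\geq1$ there are $r'\geq r$ and $C$ with the following property. For all $z$, $k\geq0$ and $h\in(0,1]$ there is a Lipschitz $\eta$ with $\1_{K^z_r}\leq\eta\leq\1_{K^z_{r+1}}$ and
$$
V^z_r(k+h)+\cF(k+h,\eta)\leq Ch^{-C}J^z_{r'}(k)^\theta.
$$
\end{lemma}
\begin{proof}
Let $v:=1\wedge\big((u-k)^+/h\big)$, $J:=J^z_{r+2}(k)$, $V:=V^z_{r+2}(k)$ and $\bar\beta:=\bar\beta(p_3,q_3)$. Let $\eta$ be given by Lemma \ref{Le23}. By the Cauchy--Schwarz inequality, the term $\sqrt{\mu\cE}$ contributes at most $Ch^{-1}J^{(1+\theta(p_1,\infty))/2}$ to $\cF(k+h,\eta)$. Therefore
\begin{align}\label{Fl}
\cF(k+h,\eta)\lesssim h^{-2}\big(J^{\theta_*}+J^{\theta_*(1-\bar\beta)}V^{\bar\beta}\big).
\end{align}
By \eqref{En1} and Lemma \ref{Le22} with $\delta=0$,
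\begin{align}\label{Vo}
V^z_r(k+2h)\lesssim h^{-4}\sum_{\omega}J^{\theta_*(1-\omega)}V^\omega,
\end{align}
where $\omega$ runs over $0,\bar\beta,\frac1{q_2},\frac1{q_4}$. Let $\bar\omega<1$ be the largest of these numbers.

The asserted bound on $V^z_r$ is trivial for $\theta=0$. Suppose that it holds for some $\theta\leq\theta_*$ and all $r$. Insert it in \eqref{Vo}, written with $k+h$ in place of $k$, and then replace $h$ by $h/3$. This gives the bound with exponent $\theta_*-\bar\omega(\theta_*-\theta)$. Finitely many such steps reach any $\theta<\theta_*$. Inserting the result in \eqref{Fl} in the same way gives the bound on $\cF$.
\end{proof}

\subsection{Iteration on expanding cubes}
For $R\geq1$ let $E_R(k):=\sup_z(J^z_R+V^z_R)(k)$. By covering,
\begin{align}\label{Co}
E_R(k)\lesssim R^d,\qquad E_{R'}(k)\lesssim(R'/R)^dE_R(k)\quad\text{for }R'\geq R.
\end{align}

\begin{lemma}\label{Le33}
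There are $\theta\in(0,1)$ and $c_0,\delta_0,C>0$ such that for all $R\geq1$, $k\geq0$ and $h\in(0,1]$,
\begin{align}\label{Key}
E_R(k+h)\leq Ch^{-C}\big(R^{-c_0}E_R(k)^\theta+\eps_0E_R(k)^{1+\delta_0}\big).
\end{align}
\end{lemma}
\begin{proof}
Take $\theta\in(1-\frac1d,\theta_*)$ close to $\theta_*$, and let $c_0:=1-d(1-\theta)>0$. By translation it suffices to estimate $J^0_R+V^0_R$. For $z\in\mathbb Z^d$ let $\eta_z$ be the cutoff of Lemma \ref{Le32} with $r=1$. Then $\Sigma:=\sum_z\eta_z\geq1$. Let $\psi$ be $R^{-1}$-Lipschitz with $\1_{K^0_{R+2}}\leq\psi\leq\1_{K^0_{2R+2}}$, and put
$$
\eta:=\Sigma^{-1}\sum_z\psi(z)\eta_z,\qquad\text{so that}\qquad
\nabla\eta=\Sigma^{-1}\sum_z(\psi(z)-\eta)\nabla\eta_z.
$$
We have $\eta=1$ on $K^0_R$ and $|\psi(z)-\eta|\lesssim R^{-1}$ on $K^z_2$. Only $z\in K^0_{2R+6}$ contribute, and the sums below run over these $O(R^d)$ points. By H\"older's inequality,
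$$
\cF(k+h,\eta)\lesssim h^{-C}R^{-1}\sum_zJ^z_{r'}(k)^\theta\lesssim h^{-C}R^{-c_0}E_R(k)^\theta.
$$

It remains to bound $I_i:=\iint_{\{u>k+h\}}f_i\eta$. Write $(p,q)=(p_i,q_i)$, and take $\delta<\delta(p,q)$ close to $\delta(p,q)$. Apply Lemma \ref{Le22} on each $K^z_2$ to $v=1\wedge((u-k)^+/h)$. If $\mX^{q,p}=\tL^{q,p}_{t,x}$, then by Lemma \ref{Le32} and \eqref{Ad}, for small $\delta_0>0$,
$$
I_i\lesssim\eps_0h^{-2}\sum_zJ^z_2(k)^{1/q'}V^z_2(k+\tfrac h2)^{1/q+\delta}
\lesssim\eps_0h^{-C}\sum_zJ^z_{r'}(k)^{1+\delta_0}.
$$
If $\mX^{q,p}=L^q_t\widetilde L^p_x$, use Lemma \ref{Le22} with $\delta_0$ and sum over $z$ before integrating in time. With $U_t:=\{u(t)>k\}\cap K^0_{2R+8}$, this gives
$$
I_i\lesssim h^{-2}\int_0^T\nor f_i(t)\nor_p\Big(\int_{U_t}(1+\cE)\Big)^{1/q'}|U_t|^{1/q+\delta_0}\,dt.
$$
In both cases $I_i\lesssim\eps_0h^{-C}E_R(k)^{1+\delta_0}$. Now apply \eqref{En1} at level $k+h$ and replace $h$ by $h/2$.
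\end{proof}

\begin{proposition}\label{Pr34}
If $\eps_0$ is small enough, depending only on $T,\kappa,d$ and the exponents, then $u\leq\frac12$.
\end{proposition}
\begin{proof}
Let $R_0$ be large and $\eps_0:=R_0^{-c_0-d(1+\delta_0)}$. By \eqref{Co} and \eqref{Key},
$$
E_{R_0}(k+h)\leq Ch^{-C}R_0^{-c_0}E_{R_0}(k)^\theta.
$$
Fix $m\geq2$ with $d\theta^m<c_0\theta$. Starting from $E_{R_0}(0)\lesssim R_0^d$, apply the last inequality $m$ times with $h=\frac1{4m}$. For large $R_0$ we get
$$
E_{R_0}(\tfrac14)\leq C_mR_0^{d\theta^m-c_0-c_0\theta}\leq R_0^{-c_0}.
$$
Define $\eps>0$ by $\eps(1+d+c_0)=c_0(\theta\wedge\delta_0)$, and set $R_{i+1}:=R_i^{1+\eps}$ and $k_i:=\frac12-2^{-i-2}$. If $E_{R_i}(k_i)\leq R_i^{-c_0}$, then \eqref{Co} and \eqref{Key} give
$$
E_{R_{i+1}}(k_{i+1})\leq C^{i+1}R_i^{d\eps-c_0-c_0(\theta\wedge\delta_0)}=C^{i+1}R_i^{-\eps}R_{i+1}^{-c_0}.
$$
For large $R_0$ we have $C^{i+1}\leq R_i^\eps$ for every $i$. By induction $E_1(\frac12)\leq E_{R_i}(k_i)\leq R_i^{-c_0}\to0$. Since $u$ is continuous, $u\leq\frac12$.
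\end{proof}

\subsection{Proof of Theorem \ref{ThC}}
Let $U$ be a bounded function satisfying \eqref{Sub}, but without the restrictions $U\leq1$ and $\|f_i\|\leq\eps_0$. Then
\begin{align}\label{Up}
\sup U\leq\eps_0^{-1}\max_{i=2,4}\|f_i\|_{\mX^{q_i,p_i}},
\end{align}
since otherwise $U/\sup U$ would contradict Proposition \ref{Pr34}.

Now let $u$ be a bounded solution of \eqref{PDE} with $u(0)=0$. We remove $b_1$ by the classical logarithmic substitution, cf.\ \cite[Theorem 8.16]{GT}. Let $M:=\|u\|_\infty$, $F>\|f\|_{\mX^{q_4,p_4}}$ and $U:=\log\frac{M+F}{M+F-u}\geq-\log2$. Then
\begin{align*}
\p_tU&\leq\div(a\nabla U)+b\cdot\nabla U-\lambda|\nabla U|^2+|f|/F\\
&\leq\div(a\nabla U)+b_2\cdot\nabla U+\tfrac14\lambda^{-1}|b_1|^2+|f|/F.
\end{align*}
By \eqref{Up}, $U\leq C_1:=\eps_0^{-1}(1\vee\kappa)$. The same applies to $-u$, so $M+F\leq e^{C_1}F$. Next apply \eqref{Ap} to $U/C_1$. Since $|\nabla u|\leq(2M+F)|\nabla U|$, H\"older's inequality gives
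$$
\|\nabla u\|^2_{\tL^{\varkappa,2}_{x,t}}\leq\kappa\sup_z\int_0^T\!\!\int_{B^z_1}\lambda|\nabla u|^2\lesssim F^2.
$$
Letting $F\downarrow\|f\|_{\mX^{q_4,p_4}}$ proves \eqref{MP}.\qed

\section{Counterexamples}

In this section $T=1$ and $b_1=0$. After reversing time we may work with
\begin{align}\label{Back}
\p_tu+\div(a\nabla u)+b\cdot\nabla u+f=0,\qquad u(1)=0.
\end{align}
If $a,b,f\in C^\infty_b$ and $\inf\lambda>0$, this problem has a bounded smooth solution.

\subsection{A travelling bump}
As in the examples of \cite{AD}, we move a bump before it has time to diffuse. Here it crosses many unit cubes, and the source travels with it.

\begin{proposition}\label{Pr41}
If one of the first two inequalities in \eqref{A} fails, then the maximum principle fails in $\tL^{q,\infty}_{t,x}$ for all $q>1$ close to $1$.
\end{proposition}
\begin{proof}
Write $x=(x_1,y)$. Fix a small $\eps>0$, let $w\to0$, and set $v:=w^{-\gamma-\eps}$. Let $\ell(y)\in[w^{n/p_0},1]$ be smooth, equal to $w^{n/p_0}$ for $|y|\leq2w$ and to $1$ for $|y|\geq3w$. Then $\nor\ell^{-1}\nor_{p_0}\lesssim1$. Let $\chi\in C_c^\infty(B^0_2)$ equal $1$ on $B^0_1$, and put
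$$
H:=vx_2\,\chi\big((x-vte_1)/w\big).
$$
If $\frac n{p_3}+\frac1{q_3}>\frac\gamma{q_3'}$, take $a=\ell I$ and $b=(\p_2H,-\p_1H,0,\dots,0)$. Then
$$
\|b\|_{\tL^{p_3,q_3}_{x,t}}\lesssim v\,w^{n/p_3}(w/v)^{1/q_3}\leq1.
$$
If $\frac n{p_1}>\gamma$, take $b=0$ and $a=\ell I+H(e_2\otimes e_1-e_1\otimes e_2)$. This gives the same operator, with $\lambda=\ell$ and $\mu=\ell+\sup_tH^2/\ell$. Hence $\nor\mu\nor_{p_1}\lesssim1+w^{n/p_1-\gamma-2\eps}\lesssim1$. In this case, and in the first case if $q_3=\infty$, the steady function $H=vx_2\chi(0,y/w)$ serves equally well.

Let $\phi_0\in C_c^\infty(B^0_1)$ be a probability density. Put $\phi:=w^{-d}\phi_0((x-vte_1)/w)$ and $f:=\chi(x-vte_1)$. On the support of $\phi$ the operator is $w^{n/p_0}\Delta+v\p_1$ and $f=1$. Thus
$$
\frac d{dt}\int u\phi=-w^{n/p_0}\int u\Delta\phi-1.
$$
Integration over $[0,w^\gamma]$ gives $w^\gamma\lesssim\|u\|_\infty$. On the other hand, $\|f\|_{\tL^{q,\infty}_{t,x}}\lesssim v^{-1/q}=w^{(\gamma+\eps)/q}$. This contradicts \eqref{MP} when $q<1+\eps/\gamma$.
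\end{proof}

\subsection{Test pairs and a network}
Let $a(x)$ be a scalar function bounded above and away from zero, and let $b$ be bounded and divergence free. A \emph{test pair} consists of a function $\phi\geq0$ and a vector field $j$, both with compact support in $[0,1]\times\mR^d$, such that $\phi$, $\nabla\sqrt\phi$ and $|j|^2/\phi$ are bounded and $\p_t\phi+\div j$ is a finite measure on $\mR^{d+1}$. Here $0/0=0$. Its \emph{cost} is
$$
\cC:=\|\p_t\phi+\div j\|_{\rm TV}+\iint\frac{|F|^2}{a\phi},\qquad F:=j-b\phi+a\nabla\phi.
$$
The integral is the familiar large deviation functional for diffusions, cf.\ \cite{DaG}.

\begin{lemma}\label{Le42}
Suppose that $aI$ and $b$ satisfy {\bf(H$^a$)} and {\bf(H$^b$)}, and that the maximum principle holds for $(p,\infty)$ with constant $C_0$. Then for every test pair and every bounded $f(x)\geq0$,
$$
\iint f\phi\leq e^2C_0\nor f\nor_p\,\cC.
$$
\end{lemma}
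\begin{proof}
Mollifying $a,b,f$ does not increase the relevant norms; for $a^{-1}$ this is Jensen's inequality. Both $\cC$ and $\iint f\phi$ pass to the limit by dominated convergence. So assume that $a,b,f$ are smooth and $f\neq0$. Let $u$ solve \eqref{Back}, and put $M:=C_0\nor f\nor_p$ and $U:=e^{-u/M}\in[e^{-1},e]$. Then
$$
-\p_tU=\div(a\nabla U)+b\cdot\nabla U-a|\nabla U|^2/U-Uf/M,
$$
and hence
$$
\frac1M\iint Uf\phi=-\langle\p_t\phi+\div j,U\rangle-\iint\Big(F\cdot\nabla U+\frac{a\phi|\nabla U|^2}U\Big)\leq e\,\cC.\qedhere
$$
\end{proof}

We shall build test pairs in which mass diffuses for a short time in a small region, is divided into $N$ parts, and is carried to $N$ distant regions of the same size. Repeating this keeps the mass on a set that is small in every unit ball.

\smallskip\noindent\emph{Links.} Let $D=2^{k_*}\geq2$ and $0\leq s\leq D$. Take the vertices $(2^k,i)\in\mR\times\mR^n$, where $0\leq k\leq k_*$ and $i\in\{0,\dots,2^k-1\}^n$. Join $(2^{k+1},i')$ to $(2^k,\lfloor i'/2\rfloor)$ by an edge of \emph{class} $k$, and add the \emph{stem} $[0,e_1]$, of class $0$. Add the mirror image of this tree in $\{x_1=D\}$. Finally shift all vertices with $x_1\geq D$ by $se_2$. The resulting \emph{link} joins $0$ to $2De_1+se_2$ and lies in $[0,2D]^d$. It has $O(2^{nk})$ edges of class $k$, each of length $O(2^k)$. Before the shift, the edge ending at $(2^{k+1},i')$ stays within $O(1)$ of the line $\{(t,2^{-k-1}ti')\}$. Hence a ball of radius $3$ meets $O(1)$ edges.

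\smallskip\noindent\emph{Stations.} Let $N$ be a power of $2$, let $M\leq N$, and put $D_m:=(16N)^{M-m}$. The \emph{stations} $x_\alpha$ of generation $m=|\alpha|\leq M$ are indexed by $\alpha\in\{0,\dots,N-1\}^m$ and defined by
$$
x_\emptyset:=0,\qquad x_{\alpha i}:=x_\alpha+2D_me_1+(iD_m/N)e_2.
$$
Join $x_\alpha$ to each child $x_{\alpha i}$ by a translated link, said to be of generation $m$. The stations of generation $m$ lie in one hyperplane $\{x_1={\rm const}\}$, at mutual distance at least $16D_m$. Links of different generations lie in different slabs between these hyperplanes. Let $\rho(x)$ be $1$ plus the distance from $x$ to the hyperplanes. Then:
\begin{itemize}
\item a ball of radius $3$ meets $O(N)$ edges of the network;
\item $\rho\asymp2^k$ on edges of class $k$;
\item there are $O(M\log N)$ classes.
\end{itemize}

In the next two subsections $\nu:=N^{-3}$ and $w:=N^{-A}$. The constants $C,c$ do not depend on $N$ or $A$. We fix $A$ so large that the finitely many quantities of the form $N^Cw^c$ below tend to zero, and then let $N\to\infty$.

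\subsection{Time independent coefficients}

\begin{proposition}\label{Pr43}
If \eqref{B1} or \eqref{B2} fails, then the maximum principle fails for some $(p_4,\infty)\in\mI$, even for time independent $a,b,f$.
\end{proposition}
\begin{proof}
Necessarily $d\geq3$. If \eqref{B2} fails, set $\iota=1$ and $p=p_3$; otherwise set $\iota=0$ and $p=p_1$. Mass will be carried by the drift if $\iota=1$, and by a large conductivity if $\iota=0$. By \eqref{BB},
\begin{align}\label{Fa}
1/p'\leq\tau\theta,\qquad\text{where }\theta:=1-(2-\iota)/d.
\end{align}
Put $M:=N$, $\eps:=\frac1{2d}$, $\lambda_0:=w^{d/p_0}$ and $\Phi:=\lambda_0w^{d-2}$.

We use Bogovskii's theorem \cite{Bo}: on a bounded Lipschitz domain, each $g\in L^s$ with mean zero, $1<s<\infty$, is the divergence of a field in $W^{1,s}_0$ of norm at most $C\|g\|_s$. For $s>d$ this field is bounded. On a spherical shell of thickness $\nu$, a radial change of variables then gives a field supported in the shell and bounded by $N^C\|g\|_\infty$.

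\smallskip
{\it (Step 1: a model station).} Write $r=|\xi|$ and $s(r):=\int_1^rt^{-n}dt$. Define
\begin{align*}
&P:=N^{1/4},\quad h:=e^{Ps}-1&&\text{if }\iota=1,\\
&P:=(1-N^{-1})/s(2),\quad h:=s&&\text{if }\iota=0.
\end{align*}
With $\zeta(r):=1\wedge(4-r)^+$, let
$$
\phi_0:=\begin{cases}
1,&r\leq1\quad\text{(the \emph{core})},\\
1-(1-N^{-1})h(r)/h(2),&1\leq r\leq2,\\
N^{-1},&2\leq r\leq2+\nu\quad\text{(the \emph{shell})},\\
N^{-1}\zeta^2e^{-\iota(N-1)P(s(r)-s(2+\nu))},&r\geq2+\nu.
\end{cases}
$$
Let $m^+$ and $m^-$ increase linearly from $0$ to $1$ on $[1-\nu,1]$ and $[2,2+\nu]$ respectively, and be constant on either side. Put
$$
Y^\pm:=Pm^\pm(r)\,\xi/r^d,\quad g^\pm:=\div Y^\pm,\quad j_0:=Y^+-Y^-,\quad b_0:=Y^+-NY^-.
$$
The functions $g^+$ and $g^-$ are supported in the core and in the shell, and have the same integral, of order $P$.

Consider $F_0:=j_0-\iota b_0\phi_0+\nabla\phi_0$. It vanishes for $r<1-\nu$ and is $O(P)$ on the two layers of thickness $\nu$. For $1<r<2$, direct computation gives $r^n|F_0|=\iota P(1-N^{-1})/h(2)$. For $r>2+\nu$ only the term containing $\zeta'$ survives, so $|F_0|^2/\phi_0\leq4/N$. Altogether,
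\begin{align}\label{Mo}
\int|F_0|^2/\phi_0\lesssim N^{-1}.
\end{align}
In generation $0$ we omit $Y^+$ from $b_0$, and in generation $M$ we omit $NY^-$. Since $\int|Y^+|^2\phi_0\lesssim P^2$ and $N^2\int|Y^-|^2\phi_0\lesssim P$, the integral in \eqref{Mo} is $O(P^2)$ for these two generations.

Next we modify $b_0$ outside $B^0_4$, where $\phi_0=0$, without changing its divergence. Cut it off between $r=4$ and $r=5$. By Bogovskii's theorem in that annulus, replace the divergence so created by a bump $g$ supported in the ball of radius $\frac12$ about $-\frac92e_3$. Cancel $g$ by adding $e_3\int_{\xi_3}^\infty g\,d\xi_3$. Now $|b_0|\leq N^C$, and $b_0$ is supported in the union of $\overline{B^0_5}$ and a half-cylinder of radius $\frac12$ contained in $\{\xi_3\leq-4\}$.

At the station $x_\alpha$, with $\xi=(x-x_\alpha)/w$, set
$$
\phi_\alpha:=\phi_0(\xi),\quad j_\alpha:=\tfrac{\lambda_0}wj_0(\xi),\quad
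b_\alpha:=\tfrac{\lambda_0}wb_0(\xi),\quad g^\pm_\alpha:=\tfrac{\lambda_0}{w^2}g^\pm(\xi).
$$
For $a=\lambda_0$ this scaling multiplies \eqref{Mo} by $\Phi$, and $\int g_\alpha^\pm\asymp P\Phi$.

\smallskip
{\it (Step 2: wires).} Shorten the first stem of each link so that it starts at the point $x^*_\alpha:=x_\alpha+(2+\frac\nu2)we_1$ of the shell. The \emph{wire} and the \emph{sleeve} of an edge $e$ of class $k$ are its neighborhoods of radii $w_k<\hat w_k$, chosen as follows. We also choose a Lipschitz $\chi_e\in[0,1]$ equal to $1$ on the wire and $0$ outside the sleeve.
\begin{itemize}
\item If $\tau>0$, let $w_k^{n\tau}:=2^{-dk}\Phi^{1+\eps}$, $\hat w_k:=2w_k$ and $|\nabla\chi_e|\leq w_k^{-1}$.
\item If $\tau=0$, let $w_k:=w_0$ and $\hat w_k:=\sqrt{w_0}$, and let $\chi_e$ be logarithmic in the distance to $e$. As $d=3$, $\int|\nabla\chi_e|^2\to0$ when $w_0\to0$. We take $w_0\leq w^4$ so small that \eqref{Cap} below holds.
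\end{itemize}
Since $\Phi\leq w^{n\tau}$, in both cases $\hat w_k\leq2w^{1+\eps}$. In particular, sleeves of different generations are disjoint, and no sleeve meets the half-cylinders.

Let $\underline a$ be the pointwise minimum of $1$, of $\lambda_0$ on the balls $B^{x_\alpha}_{5w}$, and of $(Nw_k^n)^{1/p_0}$ on the sleeves of class $k$. A unit ball meets $O(N)$ sleeves, so $\nor\underline a^{-1}\nor_{p_0}\lesssim1$. For each link,
\begin{align}\label{Cap}
\sum_e\int_{\text{sleeve of }e}(1+\underline a|\nabla\chi_e|^2)\leq N^C\Phi^{1+\eps}.
\end{align}
Indeed, for $\tau>0$ the class $k$ contributes $O(N2^{dk}w_k^{n\tau})$.

For the link from $x_\alpha$ to $x_{\alpha i}$ we construct a field $W$ with
$$
\div W=g^-_\alpha-g^+_{\alpha i},
$$
supported in the shell of $x_\alpha$, the wires, and the core of $x_{\alpha i}$. Let $\pi_{x,r}$ be the uniform probability density on $B^x_r$. We use two elementary fields:
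\begin{itemize}
\item $\pi_{x,r}-\pi_{y,r}$ is the divergence of $(y-x)\int_0^1\pi_{x+t(y-x),r}\,dt$, which is $O(r^{-n})$;
\item for $r<R$, $\pi_{x,r}-\pi_{x,R}$ is the divergence of a radial field in $B^x_R$ of size $O((r+|\cdot-x|)^{-n})$.
\end{itemize}
First move the mass $g^-_\alpha$ inside the shell to the ball of radius $\nu w/2$ about $x_\alpha^*$, by a Bogovskii field of size $N^C\lambda_0/w$. Then concentrate it to radius $w_0$ and send it along the edges, dividing it equally at each branching and adjusting the radius at each vertex. Finally spread it radially to $g^+_{\alpha i}$. An edge of class $k$ carries a fraction $O(2^{-nk})$ of the mass. So on a unit ball where $\rho\asymp2^k$,
$$
\|W\|_1\leq N^C\Phi2^{-nk},\qquad\|W\|_\infty\leq N^C\Phi2^{-nk}w_k^{-n}.
$$
By \eqref{Fa}, $w_k^{-n/p'}\leq(2^{dk}\Phi^{-1-\eps})^\theta$; for $\tau=0$ this holds because $p=1$. By interpolation on the same ball, and by summation over the edges,
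\begin{align}\label{Wn}
\|W\|_p\leq N^C\Phi^{(2-\iota)/d-\eps}\,2^{(\iota-1)k},\qquad\int_{\mR^d}|W|/\rho\leq N^C\Phi.
\end{align}
The fields $b_\alpha$ obey the same local bounds with $k=0$.

\smallskip
{\it (Step 3: the coefficients and the test pair).} Let $W_m$ be the sum of the fields $W$ of generation $m$, and let $\chi_m$ be the maximum of the $\chi_e$ of generation $m$. Put $\chi:=\sum_m\chi_m$. Write $W_m=W_m'+W_m''$, where $W''_m$ is the restriction of $W_m$ to the sleeves of generation $m-1$. Thus $W_m''$ lives where an incoming sleeve crosses a shell, and $|W_m''|\leq N^C\lambda_0/w$. Define
\begin{gather*}
a:=\underline a+(1-\iota)\Phi^{-\eps}\rho\sum_m|W_m'|,\qquad
b:=\iota\Big(\sum_\alpha b_\alpha+\sum_mW_m\Big),\\
\sqrt\phi:=(1-\chi)\Big(\sum_\alpha N^{-|\alpha|}\phi_\alpha\Big)^{1/2}+\sum_mN^{-(m+1)/2}\chi_m,\\
j:=\sum_\alpha N^{-|\alpha|}j_\alpha+\sum_mN^{-m-1}W_m.
\end{gather*}
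The divergences telescope, giving
$$
\div b=0,\qquad\div j=g^+_\emptyset-N^{-M}\sum_{|\alpha|=M}g^-_\alpha.
$$
By \eqref{Wn}, {\bf(H$^a$)} and {\bf(H$^b$)} hold with $\kappa$ independent of $N$. Our test pair is $\1_{[0,1]}(t)(\phi,j)$.

\smallskip
{\it (Step 4: the cost).} The total variation term is
$$
2\int\phi+\int|\div j|\lesssim Nw^d+N^C\Phi^{1+\eps}+P\Phi\lesssim P\Phi.
$$
On $\{W_m'\neq0\}$ we have $\phi=N^{-m-1}$, and hence $\nabla\phi=0$ a.e. Therefore $F=F'+F''$, where
\begin{align*}
F'&:=(1-\iota)\sum_mN^{-m-1}W'_m,\\
F''&:=\sum_\alpha(N^{-|\alpha|}j_\alpha-\iota b_\alpha\phi)+\underline a\nabla\phi+\sum_m(N^{-m-1}-\iota\phi)W_m''.
\end{align*}
Generation $m$ has $N^m$ stations and $N^{m+1}$ links. By \eqref{Wn},
$$
\int\frac{|F'|^2}{a\phi}\leq\Phi^\eps\sum_mN^{-m-1}\int\frac{|W_m|}\rho\leq N^C\Phi^{1+\eps}.
$$
We estimate $\int|F''|^2/(\underline a\phi)$ in three regions. Outside the sleeves, Step 1 gives $O(\Phi(M/N+P^2))$. In the sleeves but outside the balls $B^{x_\alpha}_{5w}$, the integrand is $4N^{-m-1}\underline a|\nabla\chi_m|^2$, and \eqref{Cap} gives $N^C\Phi^{1+\eps}$.

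Finally let $Z$ be the part of the sleeves in $B^{x_\alpha}_{5w}$, with $|\alpha|=m$. On $Z$ we have $\underline a\leq\lambda_0$ and $\phi\leq N^{-m}$. Moreover $\phi\geq N^{-m-1}$ wherever $j_\alpha$ or $W_m''$ is nonzero. Since $|\nabla\sqrt{\phi_0}|\leq N^C$,
$$
\frac{|F''|^2}{\underline a\phi}\leq N^{C-m}\Big(\underline a|\nabla\chi|^2+\frac{\lambda_0^2}{w^2\underline a}\Big)\quad\text{on }Z.
$$
The first term is handled by \eqref{Cap}. For the second, $|Z|\lesssim w^{d+n\eps}$, so
$$
\lambda_0^2w^{-2}\int_Z\underline a^{-1}\lesssim\lambda_0^2w^{-2}|Z|^{1-1/p_0}\lesssim\Phi w^{n\eps(1-1/p_0)}.
$$
All these sets $Z$ together contribute at most $N^Cw^c\Phi$. We conclude that $\cC\lesssim P^2\Phi\lesssim N^{1/2}\Phi$.

Take $f:=w^{-d/p_4}\sum_\alpha\1_{B^{x_\alpha}_w}$. Then $\nor f\nor_{p_4}\lesssim1$, and each generation contributes $|B_1^0|w^{d-d/p_4}$ to $\int f\phi$. Hence
$$
\cC^{-1}\int f\phi\gtrsim N^{1/2}w^{d(\sigma-1/p_4)}.
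$$
This tends to infinity if $0<\sigma-\frac1{p_4}<\frac1{2Ad}$. Lemma \ref{Le42} completes the proof.
\end{proof}

\subsection{Time dependent drifts}

\begin{proposition}\label{Pr44}
If \eqref{B3} fails, then the maximum principle fails for some $(p_4,\infty)\in\mI$.
\end{proposition}
\begin{proof}
Write $(p,q)=(p_3,q_3)$. By assumption $\omega:=\frac np+\frac1q-\frac\gamma{q'}\geq\frac d{nq'}$. Also $\omega>0$, since $\omega=d$ when $q=1$. Let $L$ be a large power of $16$, and set
\begin{gather*}
M:=L,\qquad N:=L^{5d/4},\qquad\lambda_0:=(Nw^d)^{1/p_0},\\
\ell_k:=2^{-nk/d}w,\qquad t_k:=N^{-B}\ell_k^\gamma.
\end{gather*}
The constant $B$ is fixed in Step 3, before $A$.

\smallskip
{\it (Step 1: packets).} Let $\psi\in C_c^\infty((\nu,1-\nu)^d;[0,1])$ equal $1$ on $[2\nu,1-2\nu]^d$, with $|\nabla\psi|\lesssim\nu^{-1}$. Consider an axis-parallel box with sides comparable to $\ell$. A \emph{packet} of mass $\mathfrak m$ in this box is the affine copy of $\psi^2$, normalized to have integral $\mathfrak m$. Its $L^1$ distance from the constant density of mass $\mathfrak m$ is $O(\nu\mathfrak m)$, and
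\begin{align}\label{Fi}
\int|\nabla\phi|^2/\phi\lesssim\mathfrak m(\nu\ell)^{-2}.
\end{align}
Suppose that the box is translated, or deformed by volume preserving diagonal maps, with speed at most $v$. Its affine velocity field is the divergence of an antisymmetric matrix of size $O(v\ell)$. Cutting off this matrix within distance $O(\nu\ell)$ of the boundary gives a divergence free field $b$ supported in the box, with $|b|\lesssim v/\nu$, which transports the packet. During such motions we take $j=b\phi$. Then $\p_t\phi+\div j=0$ and $F=a\nabla\phi$. The position of a box always means that of its lowest corner.

\smallskip
{\it (Step 2: the evolution).} Generation $m$ starts with a packet of mass $\mathfrak m_\alpha$ in each cube $x_\alpha+[0,w]^d$, $|\alpha|=m$, where $\mathfrak m_\emptyset=1$. All stations of that generation simultaneously go through two phases.

\emph{Diffusion.} Let $Q_\alpha$ be the cube of side $L^{5/4}w$ centered at $x_\alpha$. Let $\zeta$ be a standard cutoff supported in $Q_\alpha$ and equal to $1$ on its middle half. For a time $t_*:=L^2w^2/\lambda_0$ take $b=0$, $\phi=\zeta^2e^{t\lambda_0\Delta}(\text{packet})$ and $j=-\lambda_0\nabla\phi$. We shall have $a=\lambda_0$ on $Q_\alpha$, so $F=0$. By the Gaussian tail bound, the total variation of $\p_t\phi+\div j$ and the loss of mass are $O(\mathfrak m_\alpha e^{-c\sqrt L})$.

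Then divide $Q_\alpha$ into $N$ cubes of side $w$, and replace $\phi$ in each by a packet of the same mass. By Poincar\'e's inequality, this jump has $L^1$ norm $\lesssim w\|\nabla\phi\|_1+\nu\mathfrak m_\alpha\lesssim\mathfrak m_\alpha/L$.

\emph{Transport.} Send the $N$ cubes to the $N$ children, one at a time, in order of decreasing $x_1$-coordinate. The others remain at rest meanwhile. The chosen cube first slides a distance $\frac12$ in the direction $e_1$, and then moves straight to $x_\alpha+e_1$. Each of these motions takes time $t_0$.

Suppose that there is a cube of side $\ell_k$ at each vertex $(2^k,i)$ of the link. Halve each cube in the last $n$ directions, and replace its packet by $2^n$ packets of equal mass. The box at $(2^k,i+\frac12\ell_k\varsigma)$, $\varsigma\in\{0,1\}^n$, moves linearly in time $t_k$ to the vertex $(2^{k+1},2i+\varsigma)$, with the common shift $se_2$ added at the middle of the link. These boxes stay disjoint, because in each of the last $n$ coordinates both the initial and the final positions increase with $2i+\varsigma$, with gaps at least $\ell_k/2$. During a further time $t_k$, deform each box into a cube of side $\ell_{k+1}$, which has the same volume.

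On the mirror half of the link, reverse these operations. A last motion along the stem, of duration $t_0$, delivers one packet to $x_{\alpha i}+[0,w]^d$.

After $M$ generations set $\phi=0$. The total time is $O(M(t_*+Nt_0))\leq1$, and until then the total mass stays in $[\frac12,1]$.

\smallskip
{\it (Step 3: norms and cost).} Let $a$ be the pointwise minimum of $1$, of $\lambda_0$ on the cubes $Q_\alpha$, and of $(N\ell_k^n)^{1/p_0}$ on the sets swept by the motions of duration $t_k$. A unit ball meets $O(N)$ such sets, each in measure $O(\ell_k^n)$. Hence $\nor a^{-1}\nor_{p_0}\lesssim1$. Only motions with $k=0$ meet $Q_\alpha$, so $a=\lambda_0$ there, as required.

By \eqref{Fi}, each motion costs at most $N^C\ell_k^{n/p_0-2}t_k=N^{C-B}$ per unit mass. The same bound holds for the resting periods, of length $O(Nt_0)$. We fix $B$ so that all these costs sum to at most $1$. The jumps due to splitting and merging sum to $O(\nu M^2\log N)$. The diffusion phases cost $O(M/L)$, and the initial and final jumps cost at most $2$. Thus $\cC\lesssim1$.

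A translation of duration $t_k$ has speed $v\asymp2^k/t_k$ and passes any given point in time $O(\ell_k/v)$. So its contribution to $\|b\|_{\tL^{p,q}_{x,t}}$ is at most
$$
N^Cv^{1/q'}\ell_k^{n/p+1/q}\leq N^C2^{k/q'}\ell_k^\omega\leq N^Cw^\omega.
$$
A deformation contributes $N^Ct_k^{-1/q'}\ell_k^{1+d/p}$, which obeys the same bound. A unit ball meets $O(N)$ motions, so {\bf(H$^b$)} holds uniformly in $N$.

Take $f:=(Lw)^{-d/p_4}\sum_\alpha\1_{B^{x_\alpha}_{Lw}}$, so that $\nor f\nor_{p_4}\lesssim1$. During each diffusion phase a fixed fraction of the mass lies in these balls. Since $d/p_0<2$,
$$
\iint f\phi\gtrsim Mt_*(Lw)^{-d/p_4}\geq L^{1/2}(Lw)^{d(\sigma-1/p_4)}.
$$
This tends to infinity when $\sigma-\frac1{p_4}>0$ is small. Lemma \ref{Le42} completes the proof.
\end{proof}

\subsection{Proof of the main results}
Sufficiency in Theorems \ref{ThA} and \ref{ThB} follows from Lemma \ref{Le21} and Theorem \ref{ThC}. Necessity in Theorem \ref{ThB} follows from Propositions \ref{Pr43} and \ref{Pr44}.

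In Theorem \ref{ThA}, the two inequalities are necessary by Proposition \ref{Pr41}, since $(\infty,q)\in\mI$ for all $q>1$. If $d=3$ and $p_1=1$ or $p_3=1$, then \eqref{B1} or \eqref{B2} fails. Proposition \ref{Pr43} then applies, because the two scales of spaces agree for $q_4=\infty$.

Corollary \ref{Cor} is the case $p_0=p_1=q_3=\infty$. There \eqref{B1} is automatic and \eqref{B2} implies \eqref{B3}. The counterexamples of Propositions \ref{Pr41} and \ref{Pr43} then have $a=I$ and a time independent divergence free drift.\qed

\end{document}
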